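\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,hyperref}

\newcommand{\pf}{\varphi}
\newcommand{\eps}{\bm\varepsilon}
\newcommand{\sig}{\bm\sigma}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

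\title{Global well-posedness of the three-dimensional Cahn-Hilliard-Biot model\\ for phases of arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cahn-Hilliard-Biot model in two and three dimensions, with a singular potential, constant mobility and no viscoelastic regularization. Stiffness, eigenstrain, Biot modulus, Biot-Willis coefficient and permeability all depend on the phase-field. For any two poroelastic phases, regardless of contrast or anisotropy, we give a logarithmic interpolation of the parameters for which the model is globally well-posed. Weak solutions exist for finite-energy data of any size, are unique, and depend continuously on the data. If the phase mass is conserved, they are strong solutions for positive times. For constant permeability, uniqueness already holds for the classical Reuss rule, which also covers the Cahn-Larch\'e system with inhomogeneous elasticity. The proof combines a monotonicity identity for the poroelastic energy with a Hardy inequality, which we derive from the equation for the chemical potential. The latter turns the phase dependence of the coefficients into a small perturbation, although their contrast is large.
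\end{abstract}

\noindent\textit{Keywords:} Cahn-Hilliard, poroelasticity, uniqueness, global regularity, phase-dependent coefficients, Hardy inequality

\section{Introduction}

When a tumor invades tissue, or biogrout cements a soil, the stiffness and the permeability of a fluid-filled solid change, sometimes by orders of magnitude. The resulting stresses and pore pressures in turn drive the phase change. A model of such a process is therefore of interest mainly when its two phases have different material properties.

The Cahn-Hilliard-Biot model of Storvik, Both, Nordbotten and Radu~\cite{Storvik2022} describes this feedback. It couples a Cahn-Hilliard equation for a phase-field $\pf$ to the quasi-static Biot equations. The stiffness $\bC$, the Biot modulus $M$, the Biot-Willis coefficient $\alpha$ and the permeability $\kappa$ are prescribed in the pure phases $\pf=\pm1$ and interpolated across the diffuse interface. The interpolation is a modeling choice. Several rules are in use for elastic phase-field models~\cite{Ammar2009}, and the formal sharp-interface limit of~\cite{Bringedal} retains only the values in the pure phases.

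The goal of this work is to decide whether two given phases admit a Cahn-Hilliard-Biot model that is globally well-posed in three dimensions. The obstacle is uniqueness. The chemical potential is quadratic in stress and pressure. The usual estimate for the difference of two solutions therefore asks for these to lie in $L^8(0,T;L^6(\Omega))$, far beyond what the energy controls. A phase-dependent permeability adds a second difficulty, since it makes the metric of the gradient flow depend on the solution.

Riethm\"uller, Storvik, Both and Radu~\cite{Riethmueller} proved existence of weak solutions for constant $M$ and $\alpha$ in the presence of secondary consolidation. They proved uniqueness when $\bC$, $M$, $\alpha$, $\kappa$ and the mobility are constant and the flux has a square integrable divergence, and they posed the relaxation of their assumptions as an open problem. The uniqueness result of Fritz~\cite{Fritz} also concerns phase-independent parameters. Abels, Garcke and Haselb\"ock~\cite{AGH} obtained global weak solutions for phase-dependent parameters with a Kelvin-Voigt term, and left uniqueness open. Abels and Haselb\"ock~\cite{AH} proved well-posedness for short times and more regular data. The same gap is present without fluid. For the Cahn-Larch\'e system, global existence is known for inhomogeneous elasticity, whereas the uniqueness theorems in~\cite{Garcke2003,Garcke2005,GLS} require a constant stiffness tensor.

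Our main result, Theorem~\ref{thm:main}, answers the question affirmatively for every pair of phases. With a logarithmic interpolation, a singular potential and constant mobility, the unregularized model has exactly one weak solution for all finite-energy data. This solution depends continuously on the data and, if the phase mass is conserved, becomes strong instantly. The interpolation depends on the phases and the domain, but not on the data, the final time or the interface width. For constant permeability, uniqueness holds whenever the poroelastic compliance is concave in $\pf$, and in particular for the Reuss rule. To our knowledge, these are the first global uniqueness results for the three-dimensional model that allow an arbitrary contrast in the moduli. They do not cover the cubic interpolation used for the simulations in~\cite{Storvik2022}.

The analysis is carried out in terms of stress and pressure. In these variables a concave compliance gives the quadratic terms a favorable sign. This reflects the joint convexity of quadratic-over-concave functions, which Thomas and Mielke~\cite{ThomasMielke} used to obtain temporal regularity in rate-independent damage. Convexity does not control the permeability, and the main new step is the following. Large stresses push the phase-field towards softer states, so $\pf$ behaves like a supersolution of Laplace's equation where the compliance increases. We test its equation in the manner of Moser's logarithmic estimate~\cite{Moser}; related one-sided structures are classical for elliptic systems with quadratic growth~\cite{HW}. The outcome is a Hardy inequality that holds for every weak solution and has a universal leading constant. For the logarithmic interpolation it makes the gradients of the moduli and of the permeability small as multipliers from $H^1$ to $L^2$, up to a lower order term. This suffices for $H^2$ regularity of the displacement and for a G\aa rding inequality for the coupled flow problem.

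Section~\ref{sec:model} presents the model, the interpolations and the weak formulation. In Section~\ref{sec:existence} we construct weak solutions. Section~\ref{sec:uniqueness} contains the main results and their proofs. Section~\ref{sec:conclusion} discusses their scope and the remaining questions.

\section{The model and its variational formulation}\label{sec:model}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded, connected Lipschitz domain with outer normal $\bm n$, and let $0<T<\infty$. The unknowns are the phase-field $\pf\in[-1,1]$, the chemical potential $\mu$, the displacement $\bm u$, the fluid content $\theta$ and the flux $\bm q$. We write $\eps(\bm u)=\sym\nabla\bm u$ for the strain.

\subsection{The free energy}
With surface tension $\gamma$, interface width $\ell$ and eigenstrain $\cT$, the energy of~\cite{Storvik2022,Riethmueller} is
\begin{align*}
\mathcal{E}(\pf,\bm u,\theta)&=\int_\Omega\frac{\gamma\ell}{2}|\nabla\pf|^2+\frac\gamma\ell\Psi(\pf)+W(\pf,\eps(\bm u),\theta)\,dx,\\
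W(\pf,\eps,\theta)&=\frac12\big(\eps-\cT(\pf)\big):\bC(\pf)\big(\eps-\cT(\pf)\big)+\frac{M(\pf)}2\big(\theta-\alpha(\pf)\tr\eps\big)^2.
\end{align*}
The potential $\Psi=\Psi_c+\Psi_e$ has a convex part $\Psi_c$, equal to $+\infty$ outside $[-1,1]$, and a regular part $\Psi_e$. The standard examples are the double obstacle potential~\cite{BE} and the logarithmic potential.

\subsection{Thermodynamical relations and the compliance}
The pore pressure and the stress are
\begin{equation}\label{eq:constitutive}
p=M(\pf)\big(\theta-\alpha(\pf)\Div\bm u\big),\qquad \sig=\bC(\pf)\big(\eps(\bm u)-\cT(\pf)\big)-\alpha(\pf)p\bm I .
\end{equation}
We regard $E=(\eps,\theta)$ and $\Sigma=(\sig,p)$ as elements of the Euclidean space $\mathbb{R}^{d\times d}_{\rm sym}\times\mathbb{R}$. On this space we define the symmetric operator $\bA$ and its inverse, the \emph{poroelastic compliance} $\bS=\bA^{-1}$, through
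\begin{equation}\label{eq:AS}
E\cdot\bA E=\eps:\bC\eps+M(\theta-\alpha\tr\eps)^2,\qquad
\Sigma\cdot\bS\Sigma=(\sig+\alpha p\bm I):\bC^{-1}(\sig+\alpha p\bm I)+\frac{p^2}{M}.
\end{equation}
With $b=(\cT,\alpha\tr\cT)$ we have $W=\frac12(E-b)\cdot\bA(E-b)$ and $\Sigma=\bA(E-b)$. Since $\bA'=-\bA\bS'\bA$, it follows that
\begin{equation}\label{eq:dual}
E=\bS(\pf)\Sigma+b(\pf),\qquad W_{,\pf}=-\frac12\Sigma\cdot\bS'(\pf)\Sigma-b'(\pf)\cdot\Sigma .
\end{equation}

\subsection{System of equations}
Together with~\eqref{eq:constitutive}, the model consists of
\begin{subequations}\label{eq:model}
\begin{align}
\partial_t\pf-m\Delta\mu&=R,\\
\mu&=-\gamma\ell\Delta\pf+\frac\gamma\ell\big(\xi+\Psi_e'(\pf)\big)+W_{,\pf},\qquad \xi\in\partial\Psi_c(\pf),\label{eq:mu}\\
-\Div\sig&=\bm f,\\
\partial_t\theta+\Div\bm q&=S_f,\qquad \bm q=-\kappa(\pf)\nabla p
\end{align}
\end{subequations}
in $\Omega\times(0,T)$. As in~\cite{Riethmueller}, we impose $\nabla\pf\cdot\bm n=\nabla\mu\cdot\bm n=\bm q\cdot\bm n=0$ and $\bm u=\bm 0$ on $\partial\Omega$. The initial conditions are $\pf(0)=\pf_0$ and $\theta(0)=\theta_0$.

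\subsection{Interpolation of the material parameters}\label{sec:interpolation}
A \emph{material} is a tuple $\cP=(\bC,M,\alpha,\kappa)$, where $\bC$ is symmetric and positive definite on $\mathbb{R}^{d\times d}_{\rm sym}$, $M,\kappa>0$ and $\alpha\in\mathbb{R}$. Let $\cP_{-1}$ and $\cP_1$ be the materials of the pure phases. No structural condition will be placed on the eigenstrain.

\paragraph{The Reuss rule.} Here $\bS$ is affine in $\pf$. If $\alpha_{-1}=\alpha_1$, this means that $\bC^{-1}$ and $1/M$ are interpolated linearly. For an isotropic material with shear modulus $G$ and bulk modulus $B$ we have
\[
\Sigma\cdot\bS\Sigma=\frac{|\dev\sig|^2}{2G}+\frac1B\Big(\frac{\tr\sig}{d}+\alpha p\Big)^2+\frac{p^2}M.
\]
Thus, for any two isotropic phases, the rule interpolates $1/G$, $1/B$, $\alpha/B$ and $1/M+\alpha^2/B$ linearly.

\paragraph{The logarithmic interpolation.} For $\Lambda>0$ let
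\[
\pi_\Lambda(y)=\frac1\Lambda\log\big(1+(e^\Lambda-1)(1-y^2)\big),\qquad y\in[-1,1],
\]
so that $\pi_\Lambda(\pm1)=0$ and $\pi_\Lambda(0)=1$. A \emph{softening path} is a $C^2$ curve of materials $\cP(s)$, $s\in[0,1]$, whose compliance has a positive definite derivative for every $s$.
\begin{itemize}
\item[(L1)] Given a softening path $\cP$ from $\cP_{-1}$ to $\cP_1$, we assign to $\pf$ the material $\cP\big(\pi_\Lambda(\frac{1-\pf}2)\big)$.
\item[(L2)] Given softening paths $\cP^\pm$ from $\cP_{\pm1}$ to a common end point, we assign to $\pf$ the material $\cP^\pm(\pi_\Lambda(\pf))$ for $\pm\pf\ge0$.
\end{itemize}
In both cases the material at $\pf=\pm1$ is $\cP_{\pm1}$.

\begin{remark}[Every pair of phases is admissible]\label{rem:paths}
Paths as in (L2) always exist. Take the straight segments from $\cP_{\pm1}$ to $\frac12(\cP_{-1}+\cP_1)$, with compliances $\bS^\pm(s)$, and multiply their $\bC$ and $M$ by $e^{-ks}$. By~\eqref{eq:AS} the new compliances are $e^{ks}\bS^\pm(s)$, and their derivatives are positive definite for large $k$. If $\cP_{-1}$ is stiffer than $\cP_1$, the segment between them may itself be a softening path. This happens, for example, if $\bC_{-1}>\bC_1$, $M_{-1}>M_1$ and $\alpha_{-1}=\alpha_1$. Then (L1) is the formula $\cP_{-1}+\pi(\pf)(\cP_1-\cP_{-1})$ of~\cite{Storvik2022} with a different monotone function $\pi$.
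\end{remark}

\subsection{Notation}
We omit $\Omega$ from the names of function spaces and use the same names for vector and tensor fields. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. The norm of $(H^1)'$ is $\|\cdot\|_*$ and the duality pairing is $\langle\cdot,\cdot\rangle$. The mean value of $g$ is $g^\Omega$, and
\[
\cK=\{\zeta\in H^1:\ |\zeta|\le1\text{ a.e.}\}.
\]
Let $a$ be a bounded, uniformly positive weight and $g^\Omega=0$. We denote by $\cN_ag\in H^1$ the mean-free solution of $(a\nabla\cN_ag,\nabla\eta)=(g,\eta)$ for all $\eta\in H^1$, and set $|g|_a^2=(g,\cN_ag)$. On mean-free functions $|\cdot|_a$ is equivalent to $\|\cdot\|_*$. Inequalities between symmetric operators are meant in the sense of quadratic forms.

\subsection{Variational equations}
\begin{definition}[Weak solution]\label{def:weak}
A quintuple $(\pf,\mu,\bm u,\theta,\bm q)$, with $\sig$ and $p$ given by~\eqref{eq:constitutive}, is a weak solution if
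\begin{gather*}
\pf\in L^\infty(0,T;H^1),\quad \bm u\in L^\infty(0,T;H^1_0),\quad \theta\in L^\infty(0,T;L^2),\\
\partial_t\pf,\ \partial_t\theta\in L^2(0,T;(H^1)'),\qquad \mu,\ p\in L^2(0,T;H^1),
\end{gather*}
if $|\pf|\le1$, $\bm q=-\kappa(\pf)\nabla p$, $\pf(0)=\pf_0$ and $\theta(0)=\theta_0$, and if for a.e.\ $t$
\begin{subequations}\label{eq:weak}
\begin{align}
\langle\partial_t\pf,\eta\rangle+m(\nabla\mu,\nabla\eta)&=(R,\eta),\label{eq:w1}\\
\gamma\ell\big(\nabla\pf,\nabla(\zeta-\pf)\big)+\int_\Omega\frac\gamma\ell\big(\Psi_c(\zeta)-\Psi_c(\pf)\big)+\Big(\frac\gamma\ell\Psi_e'(\pf)+W_{,\pf}\Big)(\zeta-\pf)\,dx&\ge(\mu,\zeta-\pf),\label{eq:w2}\\
(\sig,\eps(\bm v))&=(\bm f,\bm v),\label{eq:w3}\\
\langle\partial_t\theta,\eta\rangle-(\bm q,\nabla\eta)&=(S_f,\eta)\label{eq:w4}
\end{align}
\end{subequations}
for all $\eta\in H^1$, $\zeta\in\cK$ and $\bm v\in H^1_0$.
\end{definition}

\begin{remark}
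If~\eqref{eq:mu} holds with some $\xi\in L^1$ against test functions in $H^1\cap L^\infty$, then~\eqref{eq:w2} follows from the subgradient inequality. Our uniqueness results therefore apply to such solutions as well. No energy inequality is required.
\end{remark}

\section{Existence of weak solutions}\label{sec:existence}

Existence needs no condition on the interpolation. We include a proof because the results of~\cite{AGH,Riethmueller} rely on viscosity and on regular potentials.

\subsection{Statement of the existence result}
\begin{theorem}[Existence]\label{thm:existence}
Assume the following.
\begin{itemize}
\item[(A1)] $\Psi_c$ is convex and continuous on $[-1,1]$, and $\Psi_e\in C^{1,1}([-1,1])$.
\item[(A2)] $\gamma$, $\ell$ and $m$ are positive constants. The functions $\bC,M,\alpha,\kappa,\cT$ are of class $C^{1,1}$ on $[-1,1]$. At each point $(\bC,M,\alpha,\kappa)$ is a material and $\cT$ is symmetric.
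\item[(A3)] $R$, $S_f$ and $\bm f$ belong to $L^2$ and do not depend on time.
\item[(A4)] $\pf_0\in\cK$, $\theta_0\in L^2$, and $|\pf_0^\Omega+tR^\Omega|\le1-c_0$ on $[0,T]$ for some $c_0>0$.
\end{itemize}
Then there is a weak solution satisfying
\begin{equation}\label{eq:energy}
\esssup_{(0,T)}\big(\|\pf\|_{H^1}^2+\|\bm u\|_{H^1}^2+\|\theta\|^2\big)+\int_0^T\|\mu\|_{H^1}^2+\|p\|_{H^1}^2+\|\partial_t\pf\|_*^2+\|\partial_t\theta\|_*^2\,dt\le C.
\end{equation}
The constant depends only on $\Omega$, $T$, $c_0$, the material laws and a bound for the norms of the data.
\end{theorem}

We discretize in time by minimization, as in~\cite{Garcke2003}, derive uniform bounds, and pass to the limit.

\subsection{Discrete-in-time system}
Put $\cF=\mathcal{E}-(\bm f,\bm u)+C_0$. By Korn's inequality we can choose $C_0$ and $c>0$ such that $\cF\ge c(1+\|\pf\|_{H^1}^2+\|\bm u\|_{H^1}^2+\|\theta\|^2)$ on $\cK\times H^1_0\times L^2$. Let $\tau=T/N$ and $(\pf^0,\bm u^0,\theta^0)=(\pf_0,\bm 0,\theta_0)$. For $n=1,\dots,N$ set $\kappa^n=\kappa(\pf^{n-1})$ and minimize
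\begin{equation}\label{eq:min}
\cF(\pf,\bm u,\theta)+\frac1{2\tau}|\pf-\pf^{n-1}-\tau R|_m^2+\frac1{2\tau}|\theta-\theta^{n-1}-\tau S_f|_{\kappa^n}^2
\end{equation}
over $\cK\times H_0^1\times L^2$, subject to $\pf^\Omega=\bar\pf_n:=\pf_0^\Omega+n\tau R^\Omega$ and $\theta^\Omega=\theta_0^\Omega+n\tau S_f^\Omega$.

\begin{lemma}
There is a minimizer $(\pf^n,\bm u^n,\theta^n)$. Its pressure $p^n$ lies in $H^1$, and there is $\mu^n\in H^1$ such that~\eqref{eq:weak} holds with backward difference quotients and $\bm q^n=-\kappa^n\nabla p^n$.
\end{lemma}
\begin{proof}
A minimizing sequence has a weakly convergent subsequence along which $\pf$ converges a.e. Then $\bA(\pf)^{1/2}(E-b(\pf))$ converges weakly in $L^2$, so the limit is a minimizer. Variation of $\bm u$ gives~\eqref{eq:w3}. Mean-free variations of $\theta$ show that $p^n+\cN_{\kappa^n}\big(\frac{\theta^n-\theta^{n-1}}\tau-S_f\big)$ is constant, which gives~\eqref{eq:w4}.

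Set $\mu^\circ=-\cN_m\big(\frac{\pf^n-\pf^{n-1}}\tau-R\big)$ and
\[
j(\zeta)=\gamma\ell(\nabla\pf^n,\nabla\zeta)+\int_\Omega\frac\gamma\ell\Psi_c(\zeta)+\Big(\frac\gamma\ell\Psi_e'(\pf^n)+W^n_{,\pf}-\mu^\circ\Big)\zeta\,dx .
\]
Comparison with $\pf^n+s(\zeta-\pf^n)$ for $s\downarrow0$ shows that $\pf^n$ minimizes $j$ among all $\zeta\in\cK$ with mean $\bar\pf_n$. The function $y\mapsto\inf\{j(\zeta):\zeta\in\cK,\ \zeta^\Omega=y\}$ is convex and less than $+\infty$ on $[-1,1]$. It is finite at the interior point $\bar\pf_n$, so it has a subgradient $\lambda|\Omega|$ there. Then $\mu^n=\mu^\circ+\lambda$ satisfies~\eqref{eq:w1} and~\eqref{eq:w2}.
\end{proof}

\subsection{\textit{A priori} estimates}
\begin{lemma}
The discrete solutions satisfy the discrete counterpart of~\eqref{eq:energy}, uniformly in $\tau$.
\end{lemma}
\begin{proof}
Choose $e\in\{-1,1\}$ with $eR^\Omega\ge0$, and let $s=\tau R^\Omega/(e-\bar\pf_{n-1})$. By (A4), $0\le s\le\min\{1,C\tau\}$. The triple
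\[
\big((1-s)\pf^{n-1}+se,\ \bm u^{n-1},\ \theta^{n-1}+\tau S_f\big)
\]
is admissible in~\eqref{eq:min}. Compared with step $n-1$, its gradient energy does not increase, and its potential energy increases by at most $C\tau$ because $\Psi_c$ is convex and bounded. The integral of $W$ increases by at most $C\tau(1+\|E^{n-1}\|^2)$. The last two terms of~\eqref{eq:min} contribute at most $C\tau$. Hence
\[
\cF^n+\frac\tau2\big(m\|\nabla\mu^n\|^2+\|\sqrt{\kappa^n}\nabla p^n\|^2\big)\le(1+C\tau)\cF^{n-1}.
\]
Iteration bounds $\cF^n$ and the sum of the dissipation terms. The discrete equations then bound the difference quotients. Finally, take $\zeta=\pm1$ in~\eqref{eq:w2}. Since $(\mu,\pm1-\pf)=|\Omega|\mu^\Omega(\pm1-\pf^\Omega)-(\mu-\mu^\Omega,\pf)$, every solution of~\eqref{eq:w2} satisfies
\begin{equation}\label{eq:mean}
(1-|\pf^\Omega|)\,|\mu^\Omega|\le C\big(1+\|\Sigma\|^2+\|\nabla\mu\|\big).
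\end{equation}
This supplies the bound for the mean of $\mu^n$.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:existence}]
A subscript $\tau$ denotes piecewise constant interpolants. Along a subsequence they converge weakly or weakly-$*$ in the spaces of~\eqref{eq:energy}. The piecewise affine interpolants of $\pf^n$ and $\theta^n$ converge in $C([0,T];(H^1)')$ by the Aubin-Lions-Simon lemma~\cite{Simon}. They differ from $\pf_\tau$ and $\theta_\tau$ by $O(\tau)$ in $L^2(0,T;(H^1)')$. Consequently $\theta_\tau\to\theta$ strongly in $L^2(0,T;(H^1)')$. By interpolation we may also assume that $\pf_\tau$ and $\pf_\tau(\cdot-\tau)$ converge to $\pf$ in $L^2(\Omega\times(0,T))$ and a.e. This suffices for the initial conditions, for~\eqref{eq:constitutive} and Darcy's law, and for \eqref{eq:w1}, \eqref{eq:w3} and~\eqref{eq:w4}.

Since $p_\tau\rightharpoonup p$ in $L^2(0,T;H^1)$, equation~\eqref{eq:w3} gives
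\[
\int_0^T(\Sigma_\tau,E_\tau)\,dt=\int_0^T(\bm f,\bm u_\tau)+(p_\tau,\theta_\tau)\,dt\ \longrightarrow\ \int_0^T(\bm f,\bm u)+(p,\theta)\,dt=\int_0^T(\Sigma,E)\,dt .
\]
By~\eqref{eq:dual}, the weakly convergent sequence $\bS(\pf_\tau)^{1/2}\Sigma_\tau$ therefore has norms converging to the norm of its limit. Hence $\Sigma_\tau\to\Sigma$ strongly in $L^2(\Omega\times(0,T))$, and $W_{,\pf}$ converges in $L^1(\Omega\times(0,T))$.

Fix $\zeta\in\cK$ and integrate the discrete version of~\eqref{eq:w2} against a bounded non-negative function of time. The term $-\gamma\ell\|\nabla\pf_\tau\|^2$ is weakly upper semicontinuous and all other terms converge. Thus~\eqref{eq:w2} holds for a.e.\ $t$. By dominated convergence it suffices to consider a countable $H^1$-dense subset of $\cK$, so the exceptional set can be chosen independently of $\zeta$. Estimate~\eqref{eq:energy} follows by lower semicontinuity.
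\end{proof}

\section{Continuous dependence, uniqueness and regularity}\label{sec:uniqueness}

\subsection{Statement of the main results}
We consider two alternative assumptions on the material laws. The second involves constants $K\ge1$ and $\delta\in(0,1]$.
\begin{itemize}
\item[(B1)] The permeability is constant and $\bS$ is concave on $[-1,1]$.
\item[(B2)] The boundary of $\Omega$ is smooth. There is $h\in C^1([-1,1])$ with
\begin{equation}\label{eq:h}
h(1)\le0\le h(-1),\qquad h'\le-h^2,\qquad -h'\text{ convex},
\end{equation}
such that, a.e.\ in $[-1,1]$,
\begin{subequations}\label{eq:B}
\begin{alignat}{2}
K^{-1}\le\bS&\le K,&\qquad K^{-1}\le\kappa&\le K,\label{eq:Ba}\\
|\bS'|+|\kappa'|&\le K\delta|h|,& |\kappa''|&\le K\delta|h'|,\label{eq:Bb}\\
h\,\bS'&\ge K^{-1}\delta h^2,& -\bS''&\ge K^{-1}\delta|h'|.\label{eq:Bc}
\end{alignat}
\end{subequations}
\end{itemize}
A small $\delta$ does not force a small contrast, because~\eqref{eq:h} places no bound on $\int_{-1}^1|h|$.

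\begin{theorem}[Continuous dependence]\label{thm:cd}
For every smooth $\Omega$ and every $K$ there is $\delta_0=\delta_0(\Omega,K)>0$ with the following property. Assume (A1), (A2), and either (B1) or (B2) with $\delta\le\delta_0$. Consider two sets of data satisfying (A3) and (A4), and any two corresponding weak solutions. Denote their differences by a tilde. Then
\begin{equation}\label{eq:cd}
\begin{aligned}
&\sup_{[0,T]}\big(\|\tilde\pf\|_*^2+\|\tilde\theta\|_*^2\big)+\int_0^T\|\tilde\pf\|_{H^1}^2+\|\tilde\sig\|^2+\|\tilde p\|^2\,dt\\
&\qquad\le C\Big(\|\tilde\pf_0\|_*^2+\|\tilde\theta_0\|_*^2+\|\tilde R\|^2+\|\tilde{\bm f}\|^2+\|\tilde S_f\|^2+|\tilde\pf_0^\Omega|+|\tilde R^\Omega|\Big),
\end{aligned}
\end{equation}
where $C$ depends on the same quantities as in Theorem~\ref{thm:existence}. Under (B1) a Lipschitz boundary suffices. Under (B2) the term $\int_0^T\|\tilde{\bm u}\|_{H^1}^2+\|\tilde\theta\|^2\,dt$ may be added on the left.
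\end{theorem}

In particular, the dependence is Lipschitz among solutions with the same phase mass.

\begin{theorem}[Uniqueness and regularity]\label{thm:reg}
Under the assumptions of Theorem~\ref{thm:cd} the weak solution is unique. If $R^\Omega=0$, then on every interval $I=(t_0,T)$ with $t_0>0$
\[
\mu,\ p\in L^\infty(I;H^1),\qquad \partial_t\pf\in L^2(I;H^1),\qquad \partial_t\sig,\ \partial_tp\in L^2(I;L^2).
\]
If $R^\Omega=0$ and (B2) holds, then moreover
\[
\pf,\ \bm u\in L^\infty(I;H^2),\qquad \sig,\ \theta\in L^\infty(I;H^1),\qquad \partial_t\nabla\bm u,\ \partial_t\theta,\ \Div\bm q\in L^2(I;L^2),
\]
and~\eqref{eq:model} holds a.e.\ in $\Omega\times I$ with some $\xi\in L^\infty(I;L^2)$.
\end{theorem}

The main result follows by verifying (B2) for the logarithmic interpolation.

\begin{theorem}[Global well-posedness for arbitrary phases]\label{thm:main}
Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be smooth, and let $\cP_{-1}$ and $\cP_1$ be any two materials. Fix paths as in (L1) or (L2), which is possible by Remark~\ref{rem:paths}. There is $\Lambda_0$, depending only on $\Omega$ and the paths, such that the logarithmic interpolation with any $\Lambda\ge\Lambda_0$ has the following property.

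For all $\gamma,\ell,m,T>0$, every potential satisfying (A1), every symmetric eigenstrain of class $C^{1,1}$, and all data satisfying (A3) and (A4), the model~\eqref{eq:model} has exactly one weak solution. All conclusions of Theorems~\ref{thm:cd} and~\ref{thm:reg} for case (B2) hold.
\end{theorem}

Case (B1) with $\alpha=0$, $M=\kappa=1$ and $\theta_0=S_f=0$ gives $\theta=0$, and hence the following statement.

\begin{corollary}[Cahn-Larch\'e system]
Assume (A1)--(A4), and let $\bC^{-1}$ be concave, for example affine. Then the Cahn-Larch\'e system has exactly one weak solution on any bounded Lipschitz domain in two or three dimensions.
\end{corollary}

\subsection{Structure of the proof}
\begin{enumerate}
\item Concavity of $\bS$ gives a monotonicity inequality, which settles case (B1), cf.\ Section~\ref{sec:mono}.
\item Under (B2), every weak solution satisfies a Hardy inequality, cf.\ Section~\ref{sec:hardy}.
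\item We freeze the coefficients at the softest state between the two phase-fields, and prove $H^2$ regularity and a G\aa rding inequality for the frozen problem, cf.\ Section~\ref{sec:elliptic}.
\item The error caused by freezing is absorbed by the terms gained in step 1, cf.\ Section~\ref{sec:flux}.
\item We compare a solution with its time translates and check (B2) for the logarithmic interpolation, cf.\ Section~\ref{sec:final}.
\end{enumerate}

The two solutions carry indices $i=1,2$. We write $\tilde\pf=\pf_1-\pf_2$, $\bS_i=\bS(\pf_i)$, $\bS_i'=\bS'(\pf_i)$, and so on. Under (B1) we fix any $K$ for which~\eqref{eq:Ba} holds. Constants denoted by $C_K$ depend \emph{only on $\Omega$ and $K$}. Constants denoted by $C$ may also depend on $T$, on all material laws, including $h$ and $\delta$, and on the norms of the two solutions that appear in~\eqref{eq:energy}. Once~\eqref{eq:cd} is proved with such a constant, uniqueness follows, and Theorem~\ref{thm:existence} bounds these norms by the data. The lemmas below hold for a.e.\ fixed time.

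\subsection{Monotonicity and the case of constant permeability}\label{sec:mono}
Under either assumption $\bS$ is concave, so the operators
\[
D_1=\bS_1-\bS_2-\tilde\pf\,\bS_1',\qquad D_2=\bS_2-\bS_1+\tilde\pf\,\bS_2'
\]
are non-negative. We define
\begin{gather*}
\Gamma=\Big(\frac12\Sigma_1\cdot D_1\Sigma_1+\frac12\Sigma_2\cdot D_2\Sigma_2\Big)^{1/2},\qquad
\cD=\gamma\ell\|\nabla\tilde\pf\|^2+K^{-1}\|\tilde\Sigma\|^2+\|\Gamma\|^2,\\
Y_\pf=\frac12|\tilde\pf-\tilde\pf^\Omega|_m^2,\qquad Y_\theta=\frac12\|\tilde\theta\|_*^2,\\
Z=\|\tilde R\|^2+\|\tilde{\bm f}\|^2+\|\tilde S_f\|^2+(1+\|\tilde\mu\|)\big(|\tilde\pf_0^\Omega|+|\tilde R^\Omega|\big).
\end{gather*}
The time integral of $Z$ is bounded by the right-hand side of~\eqref{eq:cd}. Since $\tilde\pf^\Omega=\tilde\pf_0^\Omega+t\tilde R^\Omega$ and $|\tilde\pf^\Omega|\le2$, we have $\|\tilde\pf\|_*^2\le C(Y_\pf+Z)$. The embedding $H^1\subset L^4$ is compact, so Ehrling's lemma gives, for every $\beta>0$,
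\begin{equation}\label{eq:ehrling}
\|\tilde\pf\|^2+\|\tilde\pf\|_{L^4}^2\le\beta\,\cD+C(\beta)(Y_\pf+Z).
\end{equation}

\begin{lemma}[Monotonicity]\label{lem:mono}
Under (B1) or (B2),
\begin{equation}\label{eq:I}
\frac{d}{dt}Y_\pf+\frac34\cD\le(\tilde p,\tilde\theta)+C(Y_\pf+Z).
\end{equation}
\end{lemma}
\begin{proof}
Inserting~\eqref{eq:dual} and expanding gives the pointwise identity
\[
\tilde\Sigma\cdot\tilde E+\tilde W_{,\pf}\,\tilde\pf=\frac12\tilde\Sigma\cdot(\bS_1+\bS_2)\tilde\Sigma+\Gamma^2+\Sigma_1\cdot(\tilde b-\tilde\pf\,b_1')-\Sigma_2\cdot(\tilde b-\tilde\pf\,b_2').
\]
As $b\in C^{1,1}$, the last two terms are bounded by $C(|\Sigma_1|+|\Sigma_2|)\tilde\pf^2$. By~\eqref{eq:w3}, $(\tilde\Sigma,\tilde E)=(\tilde{\bm f},\tilde{\bm u})+(\tilde p,\tilde\theta)$. We test~\eqref{eq:w2} for each solution with the other phase-field and add. The terms with $\Psi_c$ cancel, and we obtain
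\begin{equation}\label{eq:mono}
\cD\le(\tilde\mu,\tilde\pf)+(\tilde p,\tilde\theta)+(\tilde{\bm f},\tilde{\bm u})+C\|\tilde\pf\|_{L^4}^2 .
\end{equation}
Next, $\tilde E=\bS_1\tilde\Sigma+(\bS_1-\bS_2)\Sigma_2+\tilde b$. Korn's inequality in $W_0^{1,4/3}$ and the embedding of this space into $L^2$ yield
\[
\|\tilde{\bm u}\|\le C\|\eps(\tilde{\bm u})\|_{L^{4/3}}\le C\big(\|\tilde\Sigma\|+\|\tilde\pf\|_{L^4}\big).
\]
Testing the difference of the equations~\eqref{eq:w1} with $\cN_m(\tilde\pf-\tilde\pf^\Omega)$ gives
\[
\frac d{dt}Y_\pf+(\tilde\mu,\tilde\pf)=\big(\tilde R,\cN_m(\tilde\pf-\tilde\pf^\Omega)\big)+(\tilde\mu,\tilde\pf^\Omega)\le C(Y_\pf+Z).
\]
We add this to~\eqref{eq:mono} and conclude with Young's inequality and~\eqref{eq:ehrling}.
\end{proof}

For the flow equation, let $z\in H^1$ solve $(\nabla z,\nabla\eta)+(z,\eta)=(\tilde\theta,\eta)$ for all $\eta\in H^1$. Then $\|z\|_{H^1}=\|\tilde\theta\|_*$, and~\eqref{eq:w4} gives
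\begin{equation}\label{eq:II}
\frac d{dt}Y_\theta+(\kappa_1\nabla p_1-\kappa_2\nabla p_2,\nabla z)=(\tilde S_f,z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cd} under (B1)]
The second term in~\eqref{eq:II} equals $\kappa(\tilde p,\tilde\theta-z)$. When $\kappa^{-1}$ times~\eqref{eq:II} is added to~\eqref{eq:I}, the term $(\tilde p,\tilde\theta)$ cancels. Young's inequality leaves
\[
\frac d{dt}\big(Y_\pf+\kappa^{-1}Y_\theta\big)+\frac12\cD\le C(Y_\pf+Y_\theta+Z).
\]
Gr\"onwall's inequality and~\eqref{eq:ehrling} give~\eqref{eq:cd}.
\end{proof}

\subsection{A Hardy inequality for weak solutions}\label{sec:hardy}
In Sections~\ref{sec:hardy}--\ref{sec:flux} we assume (B2). The point of the next lemma is that its leading constant depends neither on the solution nor on the material.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
Let
\[
V_i=\Big(|h'(\pf_i)|\,|\nabla\pf_i|^2+\frac{\delta}{2K\gamma\ell}\,h(\pf_i)^2|\Sigma_i|^2\Big)^{1/2}.
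\]
Then, for all scalar, vector or tensor fields $\psi\in H^1$,
\begin{equation}\label{eq:hardy}
\|V_i\psi\|^2\le9\|\nabla\psi\|^2+C\big(1+\|\mu_i\|_{H^1}^2\big)\|\psi\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
We drop the index $i$. By summing over components, and by density and Fatou's lemma, we may assume that $\psi\in C^1(\overline\Omega)$ is scalar. Let $L=\max|h'|$. From~\eqref{eq:h} we get $-L(1+\pf)\le h(\pf)\le L(1-\pf)$. At each point, the function $\zeta=\pf+s\,h(\pf)\psi^2$ therefore has the form $(1-\lambda)\pf\pm\lambda$ with $0\le\lambda\le sL\psi^2$. For small $s>0$ it follows that $\zeta\in\cK$, and convexity gives $\Psi_c(\zeta)-\Psi_c(\pf)\le Cs\psi^2$.

We insert $\zeta$ into~\eqref{eq:w2}, divide by $s$ and use~\eqref{eq:dual}. Since $h'=-|h'|$, this gives
\[
\int_\Omega\Big(\gamma\ell|h'||\nabla\pf|^2+\frac h2\,\Sigma\cdot\bS'\Sigma+h\,b'\cdot\Sigma\Big)\psi^2dx\le2\gamma\ell\int_\Omega h\psi\nabla\pf\cdot\nabla\psi\,dx+C\int_\Omega(1+|\mu|)\psi^2dx .
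\]
By~\eqref{eq:Bc}, the bound $h^2\le|h'|$ and Young's inequality,
\[
\frac h2\,\Sigma\cdot\bS'\Sigma+h\,b'\cdot\Sigma\ge\frac\delta{4K}h^2|\Sigma|^2-C,\qquad
2h\psi\nabla\pf\cdot\nabla\psi\le\frac12|h'||\nabla\pf|^2\psi^2+2|\nabla\psi|^2 .
\]
Hence $\|V\psi\|^2\le4\|\nabla\psi\|^2+C\int_\Omega(1+|\mu|)\psi^2dx$. Finally,
\[
\int_\Omega|\mu|\psi^2dx\le\|\mu\|_{L^4}\|\psi\|_{L^4}\|\psi\|\le C\|\mu\|_{H^1}\|\psi\|_{H^1}\|\psi\|,
\]
and Young's inequality yields~\eqref{eq:hardy}.
\end{proof}

From now on let $V=V_1+V_2$ and $\rho=C(1+\|\mu_1\|_{H^1}+\|\mu_2\|_{H^1})$, with $C\ge1$ so large that
\begin{equation}\label{eq:hardy2}
\|V\psi\|\le6\|\nabla\psi\|+\rho\|\psi\|\qquad\text{for all }\psi\in H^1.
\end{equation}
Definition~\ref{def:weak} ensures that $\rho\in L^2(0,T)$.

Fix a zero $\pf_*\in[-1,1]$ of $h$. By~\eqref{eq:Bc} the compliance is largest there. We freeze the coefficients at
\[
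\chi=\operatorname{median}(\pf_1,\pf_2,\pf_*)\in\cK,
\]
the value between $\pf_1$ and $\pf_2$ that is closest to $\pf_*$. At almost every point, $(\chi,\nabla\chi)$ equals $(\pf_1,\nabla\pf_1)$, $(\pf_2,\nabla\pf_2)$ or $(\pf_*,\bm0)$. Thus $|h(\chi)||\nabla\chi|\le V$.

By~\eqref{eq:AS}, the quantities $\bA$, $\bC$ and $\alpha$ are smooth functions of $\bS$ on the compact set $K^{-1}\le\bS\le K$. So~\eqref{eq:Bb} gives $|F'|\le C_K\delta|h|$ for each $F\in\{\bS,\bA,\bC,\alpha,\kappa\}$, and~\eqref{eq:hardy2} implies
\begin{equation}\label{eq:mult}
\big\||\nabla F(\chi)|\,\psi\big\|\le C_K\delta\big(\|\nabla\psi\|+\rho\|\psi\|\big)\qquad\text{for all }\psi\in H^1 .
\end{equation}
In particular, multiplication by $F(\chi)$ is bounded on $H^1$ and on $H_0^1$. The same statements hold with $\pf_1$ or $\pf_2$ in place of $\chi$.

\subsection{Elliptic estimates for the frozen problem}\label{sec:elliptic}
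Let $\bB$ be either the drained tensor $\bC(\chi)$ or the undrained tensor $(\bC+\alpha^2M\,\bm I\otimes\bm I)(\chi)$. Their quadratic forms arise from $E\cdot\bA E$ by minimizing over $\theta$ and by setting $\theta=0$, respectively. Hence $K^{-1}\le\bB\le K$, and~\eqref{eq:mult} holds for $\bB$. We do not know that $\bB$ is continuous. Nevertheless, Nirenberg's method~\cite{Nirenberg} can be combined with~\eqref{eq:mult}.

\begin{lemma}[$H^2$ regularity]\label{lem:H2}
Let $\delta$ be sufficiently small in terms of $\Omega$ and $K$. If $\bm w\in H_0^1$ solves $-\Div(\bB\eps(\bm w))=\bm g\in L^2$, then $\bm w\in H^2$ and
\begin{equation}\label{eq:H2}
\|\bm w\|_{H^2}\le C_K\big(\|\bm g\|+\rho\|\nabla\bm w\|\big).
\end{equation}
\end{lemma}
\begin{proof}
First let $\bm w\in C^\infty(\overline\Omega)$ vanish on $\partial\Omega$, and put
\[
\sig_w=\bB\eps(\bm w)\in H^1,\qquad \bm g=-\Div\sig_w,\qquad Q=\|\bm g\|+\big\|(1+|\nabla\bB|)\nabla\bm w\big\|.
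\]
We write $O(Q)$ for any field whose $L^2$ norm is at most $C_KQ$. Let $\bm\nu\in C^\infty(\overline\Omega)$ extend $\bm n$. The vector fields $X_j=\partial_j-\nu_j\,\bm\nu\cdot\nabla$ are tangent to $\partial\Omega$. Fix one of them, call it $X$, and let $\bm v=X\bm w$. Both $\bm v$ and $X\bm v$ vanish on $\partial\Omega$. The commutator of $X$ and $\eps$ has order one, so $\bB\eps(\bm v)=X\sig_w+O(Q)$. Integration by parts along $X$ produces no boundary term. Therefore
\begin{align*}
(\bB\eps(\bm v),\eps(\bm v))&\le(X\sig_w,\eps(\bm v))+C_KQ\|\nabla\bm v\|\\
&\le-(\sig_w,\eps(X\bm v))+C_KQ\|\nabla\bm v\|=-(\bm g,X\bm v)+C_KQ\|\nabla\bm v\| .
\end{align*}
Korn's inequality gives $\nabla X_j\bm w=O(Q)$, that is, $\partial_j\partial_k\bm w=\nu_j\sum_l\nu_l\partial_l\partial_k\bm w+O(Q)$. Applying this relation twice, we find
\[
\partial_j\partial_k\bm w=\nu_j\nu_k\,\bm a+O(Q),\qquad \bm a=\sum_{l,r}\nu_l\nu_r\partial_l\partial_r\bm w .
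\]
The definition of $\bm g$ now shows that $\big(\bB\sym(\bm a\otimes\bm\nu)\big)\bm\nu=O(Q)$. The scalar product of this vector with $\bm a$ is at least $|\bm a|^2|\bm\nu|^2/(2K)$. Hence $|\bm\nu|^2\bm a=O(Q)$, and all second derivatives of $\bm w$ are $O(Q)$. With~\eqref{eq:mult} for $\psi=\nabla\bm w$ we arrive at
\[
\|\bm w\|_{H^2}\le C_KQ\le C_K\big(\|\bm g\|+\rho\|\nabla\bm w\|\big)+C_K\delta\|\bm w\|_{H^2}.
\]
For small $\delta$ this proves~\eqref{eq:H2} for smooth $\bm w$.

By~\eqref{eq:mult}, the operator $\bm w\mapsto-\Div(\bB\eps(\bm w))$ is bounded from $H^2\cap H_0^1$ to $L^2$. So~\eqref{eq:H2} extends to $H^2\cap H^1_0$ by density. Since $\|\nabla\bm w\|\le C_K\|\bm g\|$, it implies $\|\bm w\|_{H^2}\le C_K\rho\|\bm g\|$. The same bound holds for the tensors $(1-s)\,\mathrm{Id}+s\bB$, uniformly in $s\in[0,1]$. For $s=0$ the operator is a Lam\'e operator with constant coefficients, hence an isomorphism from $H^2\cap H_0^1$ onto $L^2$. By the method of continuity this is also true for $s=1$. Weak solutions are unique, so the lemma follows.
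\end{proof}

The pressure depends on the fluid content through the displacement, and thus nonlocally. This map is positive definite. The next lemma shows that it stays so, up to a lower order term, after multiplication by the variable permeability.

\begin{lemma}[G\aa rding inequality]\label{lem:garding}
Let $\delta$ be sufficiently small in terms of $\Omega$ and $K$. Let $\bm w\in H^1_0$ be the unique field for which $(\hat\sig,\hat p):=\bA(\chi)(\eps(\bm w),\tilde\theta)$ satisfies $\Div\hat\sig=\bm0$. Then $\|\nabla\bm w\|+\|\hat\sig\|+\|\hat p\|\le C_K\|\tilde\theta\|$ and
\begin{equation}\label{eq:garding}
(\kappa(\chi)\hat p,\tilde\theta)\ge\frac1{2K^2}\|\tilde\theta\|^2-C_K\rho^2\|\tilde\theta\|_*^2 .
\end{equation}
\end{lemma}
\begin{proof}
Existence, uniqueness and the first bound follow from the Lax-Milgram lemma and Korn's inequality. By~\eqref{eq:Ba},
\begin{equation}\label{eq:g1}
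(\kappa(\chi)\hat p,\tilde\theta)\ge K^{-2}\|\tilde\theta\|^2-(\kappa(\chi)\hat\sig,\eps(\bm w)).
\end{equation}
Expand $\bm w$ in eigenfunctions of the Dirichlet Laplacian. Let $\bm w_{\rm lo}$ be the part with eigenvalues at most $\rho^2$, and let $\bm w_{\rm hi}=\bm w-\bm w_{\rm lo}$. Then
\[
\rho\|\bm w_{\rm hi}\|\le\|\nabla\bm w_{\rm hi}\|\le\|\nabla\bm w\|,\qquad \|\Delta\bm w_{\rm lo}\|\le\rho\|\nabla\bm w_{\rm lo}\|.
\]
For the high frequencies, we test $\Div\hat\sig=\bm0$ with $\kappa(\chi)\bm w_{\rm hi}\in H_0^1$ and use~\eqref{eq:mult}:
\begin{equation}\label{eq:g2}
\big|(\kappa(\chi)\hat\sig,\eps(\bm w_{\rm hi}))\big|=\big|(\hat\sig,\bm w_{\rm hi}\otimes\nabla\kappa(\chi))\big|\le C_K\delta\|\tilde\theta\|^2 .
\end{equation}

For the low frequencies, let $\bm y\in H_0^1$ solve $\Div(\bB\eps(\bm y))=\Delta\bm w_{\rm lo}$ with the undrained tensor $\bB$. Set $(\sig_y,p_y)=\bA(\chi)(\eps(\bm y),0)$, so that $\sig_y=\bB\eps(\bm y)$. We have $\|\nabla\bm y\|\le C_K\|\nabla\bm w_{\rm lo}\|$. Therefore~\eqref{eq:mult} and Lemma~\ref{lem:H2} give
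\[
\|p_y\|_{H^1}\le C_K\big(\|\bm y\|_{H^2}+\rho\|\nabla\bm y\|\big)\le C_K\rho\|\nabla\bm w_{\rm lo}\|.
\]
The symmetry of $\bA$ implies $(\sig_y,\eps(\bm w))+(p_y,\tilde\theta)=(\hat\sig,\eps(\bm y))=0$. Consequently
\[
\|\nabla\bm w_{\rm lo}\|^2=(\nabla\bm w_{\rm lo},\nabla\bm w)=(\sig_y,\eps(\bm w))=-(p_y,\tilde\theta)\le C_K\rho\|\nabla\bm w_{\rm lo}\|\,\|\tilde\theta\|_* .
\]
It follows that $|(\kappa(\chi)\hat\sig,\eps(\bm w_{\rm lo}))|\le C_K\rho\|\tilde\theta\|\|\tilde\theta\|_*$. We insert this and~\eqref{eq:g2} into~\eqref{eq:g1} and apply Young's inequality.
\end{proof}

\subsection{The difference of the Darcy fluxes}\label{sec:flux}
The error terms have size $\delta$, and so does $\Gamma^2$. This leaves a small factor $\sqrt\delta$ when the errors are measured against $\Gamma$.

\begin{lemma}[Pointwise estimates]\label{lem:pointwise}
Almost everywhere in $\Omega$ we have
\begin{align}
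\big(|\bS_i-\bS(\chi)|+|\kappa_i-\kappa(\chi)|\big)|\Sigma_i|&\le C_K\sqrt\delta\;\Gamma,\qquad i=1,2,\label{eq:p1}\\
|p_1\nabla\kappa_1-p_2\nabla\kappa_2|&\le C_K\sqrt\delta\;V\big(|\tilde\Sigma|+\Gamma+\sqrt{\gamma\ell}\,|\nabla\tilde\pf|\big).\label{eq:p2}
\end{align}
\end{lemma}
\begin{proof}
Fix a point, let $J$ be the interval between $\pf_1$ and $\pf_2$, and put
\[
a_1=\int_J|h'(s)|\,|\pf_2-s|\,ds,\qquad a_2=\int_J|h'(s)|\,|\pf_1-s|\,ds .
\]
Taylor's formula and~\eqref{eq:Bc} give $D_i\ge\delta a_i/K$. As $h$ is monotone, we obtain with $\tilde h=h(\pf_1)-h(\pf_2)$
\begin{equation}\label{eq:ai}
a_1|\Sigma_1|^2+a_2|\Sigma_2|^2\le\frac{2K}\delta\Gamma^2,\qquad a_1+a_2=|\tilde\pf|\,|\tilde h| .
\end{equation}

Let $J_i\subset J$ be the interval between $\pf_i$ and $\chi$. The median $\chi$ lies between $\pf_i$ and the zero $\pf_*$ of $h$. On $J_i$, therefore, $|h(s)|$ is a non-decreasing function of $|s-\chi|$. The bound $h^2\le|h'|$, Chebyshev's integral inequality and the Cauchy-Schwarz inequality yield
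\[
a_i\ge\int_{J_i}h(s)^2|s-\chi|\,ds\ge\frac{|J_i|}2\int_{J_i}h^2\,ds\ge\frac12\Big(\int_{J_i}|h|\,ds\Big)^2 .
\]
By~\eqref{eq:Bb}, the left-hand side of~\eqref{eq:p1} is thus at most $K\delta\sqrt{2a_i}\,|\Sigma_i|$. Now~\eqref{eq:p1} follows from~\eqref{eq:ai}.

For~\eqref{eq:p2}, let $\omega=\min\{|\Sigma_1|,|\Sigma_2|\}$. We have
\[
p_1\nabla\kappa_1-p_2\nabla\kappa_2=\tilde p\,\nabla\kappa_1+p_2\nabla\tilde\kappa=\tilde p\,\nabla\kappa_2+p_1\nabla\tilde\kappa .
\]
Since $|\nabla\kappa_i|\le K\delta V$, the modulus of this expression is at most $K\delta V|\tilde\Sigma|+\omega|\nabla\tilde\kappa|$. By symmetry we may assume that $|h'(\pf_1)|\le|h'(\pf_2)|$ at the given point. We split
\[
\nabla\tilde\kappa=\kappa_1'\nabla\tilde\pf+(\kappa_1'-\kappa_2')\nabla\pf_2 .
\]
For the first term, the definition of $V_1$ gives $\omega|\kappa_1'|\le K\delta|h(\pf_1)||\Sigma_1|\le C_K\sqrt{\delta\gamma\ell}\,V_1$. For the second, the convexity of $|h'|$ implies $|h'|\le|h'(\pf_2)|$ on $J$, so that $|\tilde h|^2\le(a_1+a_2)|h'(\pf_2)|$. Moreover $|\kappa_1'-\kappa_2'|\le K\delta|\tilde h|$ by~\eqref{eq:Bb}. With~\eqref{eq:ai} we conclude that
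\[
\omega|\kappa_1'-\kappa_2'||\nabla\pf_2|\le K\delta\,\omega\sqrt{a_1+a_2}\;V_2\le C_K\sqrt\delta\;\Gamma V_2 .\qedhere
\]
\end{proof}

\begin{lemma}[Flux estimate]\label{lem:flux}
If $\delta$ is sufficiently small in terms of $\Omega$ and $K$, then
\begin{align}
(\kappa_1\nabla p_1-\kappa_2\nabla p_2,\nabla z)&\ge\frac1{4K^2}\|\tilde\theta\|^2-C_K\delta\,\cD-C\big(\rho^2\|\tilde\theta\|_*^2+\|\tilde\pf\|^2+\|\tilde{\bm f}\|^2\big),\label{eq:flux}\\
\|\tilde{\bm u}\|_{H^1}^2&\le C\big(\|\tilde\theta\|^2+\cD+\|\tilde\pf\|^2+\|\tilde{\bm f}\|^2\big).\label{eq:u}
\end{align}
\end{lemma}
\begin{proof}
We have $\kappa_ip_i\in H^1$ by~\eqref{eq:mult}. The definition of $z$ therefore gives
\begin{equation}\label{eq:f1}
(\kappa_1\nabla p_1-\kappa_2\nabla p_2,\nabla z)=(\kappa_1p_1-\kappa_2p_2,\tilde\theta-z)-(p_1\nabla\kappa_1-p_2\nabla\kappa_2,\nabla z).
\end{equation}
Regularity for the Neumann problem gives $\|z\|_{H^2}\le C_K\|\tilde\theta\|$. From~\eqref{eq:p2} and~\eqref{eq:hardy2} with $\psi=\nabla z$ we infer
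\begin{equation}\label{eq:f2}
\big|(p_1\nabla\kappa_1-p_2\nabla\kappa_2,\nabla z)\big|\le C_K\sqrt{\delta\cD}\,\|V\nabla z\|\le C_K\sqrt{\delta\cD}\,\big(\|\tilde\theta\|+\rho\|\tilde\theta\|_*\big).
\end{equation}

To treat the other term in~\eqref{eq:f1}, we compare $\tilde p$ with the pressure $\hat p$ of Lemma~\ref{lem:garding}. By~\eqref{eq:dual},
\[
r:=\tilde E-\bS(\chi)\tilde\Sigma=(\bS_1-\bS(\chi))\Sigma_1-(\bS_2-\bS(\chi))\Sigma_2+\tilde b ,
\]
and~\eqref{eq:p1} gives $\|r\|\le C_K\sqrt{\delta\cD}+C\|\tilde\pf\|$. Furthermore,
\[
(\tilde\sig-\hat\sig,\ \tilde p-\hat p)=\bA(\chi)\big[(\eps(\tilde{\bm u}-\bm w),0)-r\big],\qquad -\Div(\tilde\sig-\hat\sig)=\tilde{\bm f}.
\]
Testing the second equation with $\tilde{\bm u}-\bm w$ shows that
\[
\|\nabla(\tilde{\bm u}-\bm w)\|+\|\tilde p-\hat p\|\le C_K\big(\|r\|+\|\tilde{\bm f}\|\big).
\]
This proves~\eqref{eq:u}. By~\eqref{eq:p1} we also have $\|\kappa_1p_1-\kappa_2p_2-\kappa(\chi)\tilde p\|\le C_K\sqrt{\delta\cD}$. Hence
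\[
\kappa_1p_1-\kappa_2p_2=\kappa(\chi)\hat p+e,\qquad \|e\|\le C_K\sqrt{\delta\cD}+C\big(\|\tilde\pf\|+\|\tilde{\bm f}\|\big).
\]
As $\|z\|\le\|\tilde\theta\|_*\le\|\tilde\theta\|$, Lemma~\ref{lem:garding} yields
\[
(\kappa_1p_1-\kappa_2p_2,\tilde\theta-z)\ge\frac1{2K^2}\|\tilde\theta\|^2-C_K\rho^2\|\tilde\theta\|_*^2-\big(C_K\|\tilde\theta\|_*+2\|e\|\big)\|\tilde\theta\|.
\]
Together with \eqref{eq:f1}, \eqref{eq:f2} and Young's inequality, this is~\eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd} under (B2)]
Choose $\delta_0=\delta_0(\Omega,K)$ so small that Lemmas~\ref{lem:H2}, \ref{lem:garding} and~\ref{lem:flux} apply and that $8K^3C_K\delta_0\le\frac18$, with $C_K$ from~\eqref{eq:flux}. In~\eqref{eq:I} we estimate $(\tilde p,\tilde\theta)\le\frac14\cD+K\|\tilde\theta\|^2$. We add $8K^3$ times~\eqref{eq:II} and insert~\eqref{eq:flux}. By~\eqref{eq:ehrling}, the resulting multiple of $\|\tilde\pf\|^2$ is at most $\frac18\cD+C(Y_\pf+Z)$. Altogether,
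\[
\frac d{dt}\big(Y_\pf+8K^3Y_\theta\big)+\frac14\cD+K\|\tilde\theta\|^2\le C\rho^2(Y_\pf+Y_\theta)+CZ .
\]
Since $\rho^2\in L^1(0,T)$, Gr\"onwall's inequality applies. With~\eqref{eq:ehrling} and~\eqref{eq:u} it gives~\eqref{eq:cd}, including the additional terms.
\end{proof}

\subsection{Regularity and the logarithmic interpolation}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
For equal data,~\eqref{eq:cd} gives $\tilde\pf=\tilde\theta=0$ and $\tilde\Sigma=0$. Hence $\tilde{\bm q}=\bm0$, and $\tilde{\bm u}=\bm0$ by~\eqref{eq:dual}. By~\eqref{eq:w1}, $\tilde\mu$ is constant in space. To see that this constant vanishes, fix a time and a function $g\in C_c^\infty(-1,1)$, and take $\zeta=\pf\pm s\,g(\pf)$ in~\eqref{eq:w2}. Use the upper sign for the first solution and the lower sign for the second, and add. For small $s>0$ this gives
\begin{equation}\label{eq:mutilde}
\tilde\mu\int_\Omega g(\pf)\,dx\le\frac\gamma\ell\int_\Omega\frac{\Psi_c(\pf+sg(\pf))+\Psi_c(\pf-sg(\pf))-2\Psi_c(\pf)}s\,dx .
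\end{equation}
If $\Psi_c$ is differentiable on $(-1,1)$, the right-hand side tends to zero with $s$. Replacing $g$ by $-g$ shows that $\tilde\mu\int_\Omega g(\pf)\,dx=0$ for all such $g$. The set $\{|\pf|<1\}$ has positive measure, because $\pf\in H^1$, $\Omega$ is connected and $|\pf^\Omega|<1$. Thus $\tilde\mu=0$. For potentials with corners in $(-1,1)$, see Remark~\ref{rem:corner}.

Now let $R^\Omega=0$, $0<k<T-t_0$ and $s\in(0,t_0)$. On $[s,T-k]$ we compare the solution with its translate by $k$. Both have the same sources and the same phase mass, so $Z=0$. The Gr\"onwall argument above, started at time $s$, bounds the left-hand side of~\eqref{eq:cd} on $[t_0,T-k]$ by
\[
C\big(\|\pf(s+k)-\pf(s)\|_*^2+\|\theta(s+k)-\theta(s)\|_*^2\big),
\]
with $C$ independent of $s$ and $k$. By~\eqref{eq:energy}, the average of this expression over $s\in(0,t_0)$ is at most $Ck^2/t_0$. We divide by $k^2$ and let $k\to0$. It follows that
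\[
\partial_t\pf,\ \partial_t\theta\in L^\infty(I;(H^1)'),\qquad \partial_t\pf\in L^2(I;H^1),\qquad \partial_t\Sigma\in L^2(I;L^2).
\]
Testing~\eqref{eq:w1} with $\mu-\mu^\Omega$ and~\eqref{eq:w4} with $p-p^\Omega$, and using~\eqref{eq:mean}, we obtain $\mu,p\in L^\infty(I;H^1)$.

Under (B2) the same comparison gives $\partial_t\nabla\bm u,\partial_t\theta\in L^2(I;L^2)$, and hence $\Div\bm q=S_f-\partial_t\theta\in L^2(I;L^2)$. We now apply Sections~\ref{sec:hardy} and~\ref{sec:elliptic} with both solutions equal. Then $\chi=\pf$ and $\rho\in L^\infty(I)$. By~\eqref{eq:mult}, the right-hand side of
\[
-\Div\big(\bC(\pf)\eps(\bm u)\big)=\bm f-\Div\big(\bC(\pf)\cT(\pf)\big)-\nabla\big(\alpha(\pf)p\big)
\]
lies in $L^\infty(I;L^2)$. Lemma~\ref{lem:H2} yields $\bm u\in L^\infty(I;H^2)$. Then \eqref{eq:constitutive}, \eqref{eq:dual} and~\eqref{eq:mult} give $\sig,\theta\in L^\infty(I;H^1)$. In particular $W_{,\pf}\in L^\infty(I;L^3)$, so that $F=\mu-\frac\gamma\ell\Psi_e'(\pf)-W_{,\pf}$ lies in $L^\infty(I;L^2)$.

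Inequality~\eqref{eq:w2} says that $F$ belongs to the $L^2$ subdifferential at $\pf$ of $\int_\Omega\frac{\gamma\ell}2|\nabla\pf|^2+\frac\gamma\ell\Psi_c(\pf)\,dx$. It is classical, cf.\ \cite[Proposition~2.17]{Brezis}, that this implies
\[
\pf\in H^2,\qquad \nabla\pf\cdot\bm n=0,\qquad \gamma\ell\|\Delta\pf\|\le\|F\|,\qquad F+\gamma\ell\Delta\pf\in\tfrac\gamma\ell\,\partial\Psi_c(\pf)\ \text{ a.e.}
\]
This proves the assertions on $\pf$ and $\xi$. Finally, $\Delta\mu\in L^2(I;L^2)$ by~\eqref{eq:w1}, so all equations hold a.e.
\end{proof}

\begin{remark}[Potentials with corners]\label{rem:corner}
The double obstacle and logarithmic potentials are differentiable on $(-1,1)$. If $\Psi_c$ has a corner there, even a constant stationary state does not determine $\mu$. For such potentials, all uniqueness statements in this paper refer to $(\pf,\nabla\mu,\bm u,\theta,\bm q)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
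We verify (B2) with $\delta=1/\Lambda$ and with $K$ independent of $\Lambda$. Let $a=(1-e^{-\Lambda})^{-1/2}>1$. Then $\Lambda\pi_\Lambda(y)$ differs from $\log(a^2-y^2)$ by a constant, and $h_0=\Lambda\pi_\Lambda'$ satisfies
\[
h_0(y)=\frac1{a+y}-\frac1{a-y},\qquad -h_0'(y)=\frac1{(a+y)^2}+\frac1{(a-y)^2}\ge h_0(y)^2 .
\]
The function $h_0$ is odd and decreasing, and $-h_0'$ is convex. Hence~\eqref{eq:h} holds for $h(\pf)=-\frac12h_0(\frac{1-\pf}2)$ in case (L1), and for $h=h_0$ in case (L2). In both cases the path parameter $s=s(\pf)$ satisfies $s'=\delta h$. In case (L2) the two branches meet at $\pf=0$ with vanishing first derivatives. So the parameters are of class $C^{1,1}$, and (A2) holds.

Let $\hat\bS(s)$ and $\hat\kappa(s)$ be the compliance and the permeability along the paths. On each branch,
\[
\bS'=\delta h\,\hat\bS',\qquad \bS''=\delta h'\,\hat\bS'+\delta^2h^2\,\hat\bS'',
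\]
and the same formulas hold for $\kappa$. The paths are fixed and of class $C^2$, and $\hat\bS'\ge c$ for some $c>0$. Since $h^2\le|h'|$, we obtain~\eqref{eq:Ba} and~\eqref{eq:Bb}, together with
\[
h\,\bS'\ge c\,\delta h^2,\qquad -\bS''\ge\delta|h'|\big(c-\delta\max|\hat\bS''|\big).
\]
Thus~\eqref{eq:B} holds for all large $\Lambda$, with a constant $K$ determined by the paths. It remains to take $\Lambda_0$ so large that also $1/\Lambda_0\le\delta_0(\Omega,K)$, and to apply Theorems~\ref{thm:existence}--\ref{thm:reg}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Any two poroelastic phases can be joined by a diffuse interface in such a way that the Cahn-Hilliard-Biot model is globally well-posed in three dimensions, with no viscosity and no restriction on the size of the data. In this setting, and for conserved phase mass, the square integrability of $\Div\bm q$ assumed in~\cite{Riethmueller} holds automatically for positive times. Uniqueness also shows that the phase-fields, stresses and pressures of the scheme~\eqref{eq:min} converge without passing to a subsequence. Since $\Lambda_0$ does not depend on $\ell$, one interpolation serves for all interface widths.

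The results have limitations. The mobility is constant, and the potential must confine $\pf$ to $[-1,1]$. We have not computed $\Lambda_0$, and for large $\Lambda$ the function $\pi_\Lambda$ is very steep near $\pm1$. The logarithmic interpolation is therefore best matched with the double obstacle potential, whose wells lie exactly at the pure phases. In case (L2) the interface is softer than both phases.

Our method does not decide whether the Reuss rule gives uniqueness for an arbitrary phase-dependent permeability. It would also be of interest to combine the stability estimate~\eqref{eq:cd} with the splitting schemes of~\cite{Splitting} in order to obtain error bounds for phase-dependent parameters.

\end{document}
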